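\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hD}{\widehat D}
\newcommand{\hM}{\widehat M}
\newcommand{\hg}{\widehat g}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}
\newtheorem{rema}[prop]{Remark}

\title{The Gallot-Tanno theorem in all orders for closed pseudo-Riemannian manifolds and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if the cone over a closed pseudo-Riemannian manifold carries a parallel symmetric tensor, of any rank, which is not a multiple of a power of the metric, then the cone is Riemannian and flat. Thus Gallot's equations of all orders characterize the quotients of the round sphere, with no assumption on signature or completeness. Rank two is a theorem of Matveev and Mounoud; in that case we show that the symmetric part of the equation already forces the metric to be definite. As an application, the holonomy group of a closed $(O(p+1,q),S^{p,q})$-manifold with $q\neq0$ has only the obvious invariant polynomials.
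\end{abstract}

\section{Introduction.}
\subsection{Main result}
Throughout, $(M,g)$ is a smooth connected pseudo-Riemannian manifold of dimension $n\ge 2$ and arbitrary signature, with Levi-Civita connection $D$. ``Riemannian'' means positive definite, and ``closed'' means compact without boundary. Fix a real number $c\neq0$ and let $\hD$ be the Levi-Civita connection of the cone
$$\hM=\R_{>0}\times M,\qquad \hg=dr^2+c\,r^2g .$$
For an integer $k\ge0$ we consider the following equation on a function $\alpha:M\to\R$:
\begin{equation}\tag{$E_k$}\label{Ek}
\hD^{k+1}(r^k\alpha)=0 .
\end{equation}
By homogeneity in $r$, this is a linear system of order $k+1$ on $M$. We call it Gallot's equation; the cone form above is our definition. For $k=1$ it is Obata's equation $DD\alpha+c\,\alpha g=0$. For $k=2$ it is the Gallot-Tanno equation (see \cite[Proposition 3.1]{MM})
\begin{equation}\label{GT}
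DDD\alpha(X,Y,Z)+c\bigl(2D\alpha(X)g(Y,Z)+D\alpha(Y)g(X,Z)+D\alpha(Z)g(X,Y)\bigr)=0 .
\end{equation}
Our main result is the following.

\begin{thm}\label{main}
Let $(M,g)$ be closed and $c\ne0$. If, for some $k\geq 1$, equation \eqref{Ek} has a non-constant solution, then $c\cdot g$ is a Riemannian metric of constant curvature $1$.
\end{thm}

For $k=2$, the conclusion about the signature needs only the symmetric part of the equation.

\begin{thm}\label{sym}
Let $(M,g)$ be closed and $c\neq 0$. If a non-constant function $\alpha$ satisfies
\begin{equation}\label{S}
DDD\alpha(X,X,X)+4c\,g(X,X)\,D\alpha(X)=0\qquad\text{for all }X\in TM,
\end{equation}
then $c\cdot g$ is Riemannian.
\end{thm}

Constant curvature does not follow from \eqref{S}: the first eigenfunctions of $\C P^m$ satisfy it for a suitable $c>0$.

\subsection{History, motivation, and applications}
On the unit sphere, with $c=1$, the solutions of \eqref{Ek} are the restrictions of the homogeneous polynomials of degree $k$. They include all spherical harmonics of that degree. One may ask whether such equations characterize the sphere. For complete Riemannian manifolds and $c>0$ they do, up to coverings. This is due to Obata \cite{Ob} for $k=1$, to Gallot \cite{Ga} and Tanno \cite{Ta} for $k=2$, and to Gallot \cite[Proposition 4.1]{Ga} for higher orders.

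Solutions of \eqref{Ek} correspond to polynomials of degree $k$ that are invariant under the holonomy group of the cone. Theorem \ref{main} therefore determines the whole ring of invariants of this group when $M$ is closed and is not a spherical space form (corollary \ref{hol}). If the group acts completely reducibly, it follows that its Zariski closure is transitive on each component of the pseudo-sphere. This applies to closed manifolds of constant curvature, complete or not (corollary \ref{GX}).

Equation \eqref{S} says that $DD\alpha+4c\,\alpha g$ is a Killing tensor. It is implied by \eqref{GT} and by its K\"ahler and quaternionic analogues, and theorem \ref{sym} treats all of them at once (corollary \ref{tanno}).

\subsection{Previous results}
The closest earlier result is the theorem of Matveev and Mounoud \cite[Theorem 1]{MM}, which is the case $k=2$ of theorem \ref{main}. It removed the completeness assumptions of \cite{ACGL,Ma}. Fedorova and Rosemann \cite{FR} proved its K\"ahler analogue. Mounoud \cite{Mo} studied the case $k=2$ on complete manifolds, and \v Cap, Gover and Hammerl \cite{CGH} described the local polynomial structure of solutions of this type. We know of no earlier version of theorem \ref{main} for $k\ge3$ and incomplete indefinite metrics.

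Incompleteness is the main difficulty. A solution of \eqref{Ek} is a polynomial along each lightlike geodesic, so it is constant if $M$ is closed, indefinite and lightlike complete; this is the argument of \cite{Ma}. The proof in \cite{MM} splits the cone along the generalized eigenspaces of a parallel endomorphism. A tensor of higher rank provides no such splitting.

We use instead the algebra generated by the solutions of all the equations \eqref{Ek}. It is stable under the Laplacian, like the Euclidean Laplacian algebras of Mendes and Radeschi \cite{MR}, and lemma \ref{complete} is modelled on the horizontal geodesics of their theory. Although the Laplacian of an indefinite metric is not elliptic, on this algebra it measures the degree. We deduce that there is a complete spacelike geodesic along which Bernstein's inequality for trigonometric polynomials is asymptotically sharp. Tilting this geodesic in a timelike direction would then violate the inequality.

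We do not treat the limiting value $c=0$, which is excluded for equation \eqref{GT} in \cite{MM}. Nor do we claim an analogue of theorem \ref{sym} for $k\ge3$.

\subsection{Organisation of the paper and the converse statement.}
Let $M=S^n/\Lambda$ be a spherical space form and $c=1$. The solutions of \eqref{Ek} are the $\Lambda$-invariant homogeneous polynomials of degree $k$, and the invariants of a finite group separate its orbits. Hence theorem \ref{main} has a converse: \emph{a closed manifold admits a non-constant solution of \eqref{Ek} for some $k$ if and only if $c\cdot g$ is Riemannian of constant curvature $1$.} As observed in \cite{MM}, this converse fails if only $k=2$ is allowed. For instance, on the Poincar\'e homology sphere the first non-constant solutions occur for $k=12$. The pseudo-spheres show that closedness cannot be replaced by completeness.

Section \ref{s2} proves theorem \ref{sym}, where the tilting argument appears in its simplest form. Section \ref{s3} describes the algebra of solutions, and section \ref{s4} proves theorem \ref{main}. The applications are in sections \ref{s5} and \ref{s6}.

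\section{Long geodesics and the proof of theorem \ref{sym}.}\label{s2}

\begin{rema}\label{scale}
Replacing $g$ by $c\cdot g$ does not change $D$. We therefore assume $c=1$ in sections \ref{s2}, \ref{s3}, \ref{s4} and \ref{s6}.
\end{rema}

We write $\nabla f$ for the $g$-gradient, $\Delta f=\mathrm{trace}(D\nabla f)$ and $\Gamma(f,h)=g(\nabla f,\nabla h)$. A vector $v$ is \emph{unit} if $g(v,v)=1$, and $\gamma_v$ is the maximal geodesic with initial velocity $v$. When $M$ is closed we fix an auxiliary Riemannian metric, and $|\cdot|$ always denotes its norm. The following are standard properties of the geodesic flow as the flow of a vector field on $TM$.

\begin{fact}\label{flow}
Let $M$ be closed.
\begin{itemize}
\item[(a)] There is $\tau>0$ such that $\gamma_v$ is defined on $[-\tau,\tau]$ whenever $|v|\le1$.
\item[(b)] A geodesic defined on a bounded open interval, with $|\dot\gamma|$ bounded, extends beyond both endpoints.
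\item[(c)] For a compact interval $I\ni0$, the set of $v$ such that $\gamma_v$ is defined on $I$ is open.
\end{itemize}
\end{fact}

Both theorems will be reduced to the next lemma.

\begin{lem}\label{tilt}
Let $M$ be closed, let $I\ni 0$ be a compact interval, and let $v\in T_mM$ be a unit vector such that $\gamma_v$ is defined on $I$. Suppose that $g(v,w)\le1$ for every unit vector $w\in T_mM$ such that $\gamma_w$ is defined on $I$. Then $g$ is Riemannian.
\end{lem}

\begin{proof}
Otherwise there is $u\in v^\perp$ with $g(u,u)=-1$. The vector $w=\cosh(s)v+\sinh(s)u$ is unit, and by fact \ref{flow}(c), $\gamma_w$ is defined on $I$ for small $s\neq0$. But $g(v,w)=\cosh s>1$.
\end{proof}

Let $\cB$ be the space of solutions of \eqref{S}. A function $f$ lies in $\cB$ if and only if $f'''+4g(\dot\gamma,\dot\gamma)f'=0$ along every geodesic $\gamma$. So if the $2$-jet of $f\in\cB$ vanishes at a point, then $f$ vanishes near that point, and by connectedness $f=0$. Put
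$$f*h=fh+\tfrac14\Gamma(f,h).$$
Up to normalization this product is the one used in \cite{FR}. The idea of extracting a projector from a solution comes from \cite{MM,FR}.

\begin{lem}\label{star}
If $f,h\in\cB$, then $f*h\in\cB$.
\end{lem}

\begin{proof}
By polarization we may take $h=f$. Identify $TM$ with $T^*M$ and put $\kappa(v)=g(v,v)$. Choose the sign of the Poisson bracket so that $\delta=\frac12\{\kappa,\cdot\}$ is the geodesic vector field. Then $\delta$ is a derivation of the bracket, and $\delta\kappa=0$. With $f_j=\delta^jf$ we have $f_3=-4\kappa f_1$ and $f_4=-4\kappa f_2$. The function $w=\Gamma(f,f)=\{f_1,f\}$ satisfies
$$\delta w=\{f_2,f\},\qquad \delta^3w=\{f_4,f\}+2\{f_3,f_1\}.$$
Since $\{\kappa a,b\}=\kappa\{a,b\}+2a\,\delta b$, this gives $\delta^3w=-4\kappa\,\delta w-24f_1f_2$. On the other hand,
$$\delta^3(f^2)=2ff_3+6f_1f_2=-4\kappa\,\delta(f^2)+6f_1f_2 .$$
Hence $\delta^3+4\kappa\delta$ annihilates $f^2+\frac14w$.
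\end{proof}

\begin{lem}\label{proj}
If $M$ is closed and $\cB$ contains a non-constant function $\alpha$, then there is $f\in\cB$ with $f(M)=[-1,1]$ and $\Gamma(f,f)=4(1-f^2)$.
\end{lem}

\begin{proof}
Let $m$ be a critical point of $\alpha$. For a function $f$ with $df(m)=0$, set
$$L(f)=f(m)\Id+\tfrac12(D\nabla f)_m\in \mathrm{End}(T_mM).$$
If $df(m)=dh(m)=0$, then direct differentiation gives $d(f*h)(m)=0$ and
\begin{equation}\label{jordan}
(f*h)(m)=f(m)h(m),\qquad L(f*h)=\tfrac12\bigl(L(f)L(h)+L(h)L(f)\bigr).
\end{equation}
Put $\alpha_0=1$ and $\alpha_{j+1}=\alpha*\alpha_j$. For a real polynomial $p=\sum p_jt^j$ put $f_p=\sum p_j\alpha_j$, which lies in $\cB$ by lemma \ref{star}. By induction, $df_p(m)=0$, $f_p(m)=p(\alpha(m))$ and $L(f_p)=p(L(\alpha))$.

Let $\alpha$ attain its maximum $a_+$ at $m_+$ and its minimum $a_-<a_+$ at $m_-$. Take a nonzero real polynomial $\mu$ that vanishes at $a_\pm$ and annihilates $L(\alpha)$ at the point $m_+$. Write $\mu=(t-a_+)^s\nu$ with $\nu(a_+)\ne0$. Choose $p\equiv1$ modulo $(t-a_+)^s$ and $p\equiv-1$ modulo $\nu$, and let $f=f_p$. Then $f(m_\pm)=\pm1$.

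Since $\mu$ divides $p^2-1$, formula \eqref{jordan} shows that the $2$-jet of $f*f-1\in\cB$ vanishes at $m_+$. Hence $f*f=1$, which is the required identity. It also shows that $\pm1$ are the only critical values of $f$, so $f(M)=[-1,1]$.
\end{proof}

\begin{proof}[Proof of theorem \ref{sym}]
Take $f$ from lemma \ref{proj}. On $\{|f|<1\}$ put $\theta=\frac12\arcsin f$. Then $\Gamma(\theta,\theta)=1$, so the integral curves of $\nabla\theta$ are unit speed geodesics.

A smooth function $\phi\ge0$ on a closed manifold satisfies $|d\phi|^2\le \mathrm{const}\cdot\phi$, by Taylor's formula along the geodesics of the auxiliary metric. Applying this to $1+f$ and $1-f$ gives $|df|^2\le \mathrm{const}\cdot(1-f^2)$. Thus $|\nabla\theta|$ is bounded.

Choose $m$ with $f(m)=0$, and let $v=\nabla\theta(m)=\frac12\nabla f(m)$. The integral curve of $\nabla\theta$ through $m$ satisfies $\theta=t$, so it exists for $|t|<\pi/4$. By fact \ref{flow}(b), $\gamma_v$ is defined on $I=[-\pi/4,\pi/4]$.

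Let $w\in T_mM$ be a unit vector with $\gamma_w$ defined on $I$. Since $f\in\cB$, there are constants $a,b$ with
$$f(\gamma_w(t))=a+b\cos2t+g(v,w)\sin2t .$$
Therefore $2g(v,w)=f(\gamma_w(\pi/4))-f(\gamma_w(-\pi/4))\le2$, and lemma \ref{tilt} applies.
\end{proof}

\section{Parallel symmetric $(0,k)$-tensors on the cone and solutions of \eqref{Ek}.}\label{s3}
We identify $M$ with $\{1\}\times M\subset\hM$ and put $\xi=r\partial_r$. The connection of the cone is well known (see \cite{Ga,MM}): for vector fields $X,Y$ on $M$,
\begin{equation}\label{conn}
\hD\xi=\Id,\qquad \hD_{\partial_r}\partial_r=0,\qquad \hD_XY=D_XY-g(X,Y)\xi .
\end{equation}
The following correspondence is not new (compare \cite{Ga,MM,CGH}).

\begin{prop}\label{corr}
The map $T\mapsto\alpha=T(\partial_r,\dots,\partial_r)$ is an isomorphism from the space of parallel symmetric $(0,k)$-tensors on $\hM$ onto the space of solutions of \eqref{Ek}.
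\end{prop}

\begin{proof}
Let $T$ be parallel and symmetric. By \eqref{conn}, $\alpha$ does not depend on $r$, and $A=r^k\alpha=T(\xi,\dots,\xi)$ satisfies
\begin{equation}\label{der}
\hD^jA(Y_1,\dots,Y_j)=\tfrac{k!}{(k-j)!}\,T(Y_1,\dots,Y_j,\xi,\dots,\xi),\qquad j\le k.
\end{equation}
So $\hD^kA=k!\,T$. Thus $\alpha$ solves \eqref{Ek} and determines $T$.

Conversely, let $\alpha$ solve \eqref{Ek} and put $A=r^k\alpha$. The symmetrization $T$ of $\frac1{k!}\hD^kA$ is parallel. The radial lines are geodesics, so $T(\partial_r,\dots,\partial_r)=\frac1{k!}\partial_r^kA=\alpha$.
\end{proof}

Let $\cP_k$ be the space spanned by the solutions of $(E_0),\dots,(E_k)$. Put $\cP_{-1}=0$, $\cP=\bigcup_k\cP_k$ and $\lambda_k=k(k+n-1)$. The space $\cP_0$ consists of the constants.

\begin{cor}\label{alg}
The spaces $\cP_k$ are finite dimensional and have the following properties.
\begin{itemize}
\item[(a)] $\cP_k\cP_l\subset\cP_{k+l}$ and $(\Delta+\lambda_k)\cP_k\subset\cP_{k-1}$. Moreover $\Gamma(\cP,\cP)\subset\cP$.
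\item[(b)] Let $u\in\cP_k$ and let $\gamma$ be a geodesic. If $g(\dot\gamma,\dot\gamma)=0$, then $u\circ\gamma$ is a polynomial of degree $\le k$. If $g(\dot\gamma,\dot\gamma)=1$, it is a trigonometric polynomial of degree $\le k$.
\item[(c)] For $u\in\cP$, the components of $\nabla u$ in a parallel frame along a geodesic are real-analytic functions of the affine parameter.
\end{itemize}
\end{cor}

\begin{proof}
A parallel tensor is determined by its value at one point, which gives finite dimensionality. Products of solutions correspond to symmetric products of tensors.

Let $\alpha$ solve $(E_j)$ and let $T$ be its tensor. The Laplacian of the cone is $\partial_r^2+\frac nr\partial_r+r^{-2}\Delta$. Taking the trace of the Hessian in \eqref{der} gives
$$\Delta\alpha+\lambda_j\alpha=j(j-1)\,(\mathrm{trace}\,T)(\partial_r,\dots,\partial_r),$$
where the right-hand side is $0$ for $j\le1$. For $j\ge2$ it solves $(E_{j-2})$, because $\mathrm{trace}\,T$ is parallel. Together with the identity $2\Gamma(f,h)=\Delta(fh)-f\Delta h-h\Delta f$, this proves (a).

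Let $Y$ be $D$-parallel along $\gamma$. By \eqref{conn},
$$\hD_{\dot\gamma}\xi=\dot\gamma,\qquad \hD_{\dot\gamma}\dot\gamma=-g(\dot\gamma,\dot\gamma)\xi,\qquad \hD_{\dot\gamma}Y=-g(\dot\gamma,Y)\xi .$$
In a $\hD$-parallel frame along $\gamma$, the tensor $T$ is constant and this is a linear system with constant coefficients. In particular $\xi(t)=\xi(0)+t\dot\gamma(0)$ in the lightlike case, and $\xi(t)=\cos t\;\xi(0)+\sin t\;\dot\gamma(0)$ in the unit case. Now (b) and (c) follow from $\alpha=T(\xi,\dots,\xi)$ and $d\alpha(Y)=jT(Y,\xi,\dots,\xi)$.
\end{proof}

\section{Bernstein inequalities on closed manifolds and the proof of theorem \ref{main}.}\label{s4}
Most of this section is devoted to the following statement.

\begin{prop}\label{sign}
If $M$ is closed and $\cP$ contains a non-constant function, then $g$ is Riemannian.
\end{prop}

Assume these hypotheses. All integrals are taken with respect to the volume density of $g$, which is a positive measure in every signature. The operator $\Delta$ is symmetric for the $L^2$ inner product. Let $\cH_k$ be the orthogonal complement of $\cP_{k-1}$ in $\cP_k$, and let $\Pi_k$ be the orthogonal projection of $L^2(M)$ onto $\cH_k$. Since $\Delta$ preserves $\cP_k$ and $\cP_{k-1}$, it preserves $\cH_k$. Corollary \ref{alg}(a) then gives
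\begin{equation}\label{spec}
\cP_k=\cH_0\oplus\dots\oplus\cH_k,\qquad \Delta=-\lambda_k\ \text{ on }\cH_k .
\end{equation}
There is a nonzero $u\in\cH_k$ for some $k\ge1$, and $\int\Gamma(u,u)=\lambda_k\int u^2>0$. So $g$ is not negative definite. \emph{Until the end of the proof of proposition \ref{sign} we suppose, for a contradiction, that $g$ is indefinite.}

We use the two classical inequalities of Bernstein \cite[Section 5.1]{BE}.

\begin{fact}\label{bern}
A real polynomial $p$ of degree $\le k$ satisfies $|p'(0)|\le k\max_{[-1,1]}|p|$. A real trigonometric polynomial $p$ of degree $\le k$ satisfies $|p'(0)|\le k\max_{[0,2\pi]}|p|$.
\end{fact}

\begin{lem}\label{rough}
There are constants $C_0,C_1>0$ such that, for all $k\ge1$ and $u\in\cP_k$,
$$\max_M|du|\le C_0k\|u\|_\infty,\qquad \|u\|_\infty\le C_1k^{n/2}\|u\|_{L^2}.$$
\end{lem}

\begin{proof}
Let $v$ be lightlike with $|v|\le1$. Fact \ref{flow}(a), corollary \ref{alg}(b) and fact \ref{bern} give $|du(v)|\le k\|u\|_\infty/\tau$. Since $g$ is indefinite, every point has a neighbourhood with a frame of lightlike vector fields. The first inequality follows by compactness.

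Consequently $|u|\ge\frac12\|u\|_\infty$ on the auxiliary ball of radius $1/(2C_0k)$ about a maximum point of $|u|$. The volume of this ball is at least a positive constant times $k^{-n}$, which gives the second inequality.
\end{proof}

The next lemma is the key step. It produces bounded elements of $\cP_j$ with a prescribed differential of size $j$.

\begin{lem}\label{key}
Let $\psi\in\cP$ and $m\in M$ satisfy $\Gamma(\psi,\psi)(m)<1$. Then there are $u_j\in\cP_j$, $j\ge1$, such that
$$\limsup_{j\to\infty}\|u_j\|_\infty\le1,\qquad \lim_{j\to\infty}\tfrac1j\,du_j(m)=d\psi(m).$$
\end{lem}

\begin{proof}
Subtracting a constant, we may assume $\psi(m)=0$. Put $\rho=\Gamma(\psi,\psi)\in\cP$, and choose $\varepsilon\in(0,1)$ with $\rho(m)<1-\varepsilon$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ near $\rho(m)$ and to $0$ on $[1-\varepsilon,\infty)$. Set
$$\phi=\chi\circ\rho,\qquad w_j=\phi\,\sin(j\psi).$$
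Then $\|w_j\|_\infty\le1$ and $dw_j(m)=j\,d\psi(m)$. By the Weierstrass theorem, $w_j$ is a uniform limit of polynomials in $\rho$ and $\psi$, and these belong to $\cP$. Hence $w_j=\sum_{l\ge0}\Pi_lw_j$ in $L^2(M)$.

We claim that for every $N$ there is $B_N$, independent of $j$ and $l$, such that
\begin{equation}\label{tail}
\|\Pi_lw_j\|_{L^2}\le B_N\,l^{-N}\qquad\text{for all } l\ge j\ge1 .
\end{equation}
We use the standard non-stationary phase argument. Let $K$ be the support of $\phi$, and put $q=l^{-2}(\lambda_l-j^2\rho)$. We have $l^2\le\lambda_l\le nl^2$, $j\le l$, and $\rho\le1-\varepsilon$ on $K$. Hence $q\ge\varepsilon$ on $K$, and each derivative of $1/q$ is bounded on $K$ uniformly in $j$ and $l$.

For a smooth complex-valued function $a$ supported in $K$, put $b=a/q$ and
$$Ra=-\frac{ij}{l}\bigl(2\Gamma(\psi,b)+b\,\Delta\psi\bigr)-\frac1l\,\Delta b .$$
Then $Ra$ is supported in $K$. For each $s$, its $C^s$ norm is at most a constant, independent of $j$ and $l$, times the $C^{s+2}$ norm of $a$. Expanding the Laplacian of a product gives
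$$(\Delta+\lambda_l)\bigl(b\,e^{ij\psi}\bigr)=l^2\bigl(a-l^{-1}Ra\bigr)e^{ij\psi}.$$
By \eqref{spec} and the symmetry of $\Delta$, the left-hand side is orthogonal to every $h\in\cH_l$. Therefore $\int h\,a\,e^{ij\psi}=l^{-1}\int h\,(Ra)\,e^{ij\psi}$. Iterating $N$ times, starting from $a=\phi$, we get
$$\Bigl|\int_M h\,\phi\,e^{ij\psi}\Bigr|=l^{-N}\Bigl|\int_M h\,(R^N\phi)\,e^{ij\psi}\Bigr|\le B_N\,l^{-N}\|h\|_{L^2}.$$
Taking $h=\Pi_lw_j$ and the imaginary part of the first integral proves \eqref{tail}.

Now put $u_j=\sum_{l\le j}\Pi_lw_j\in\cP_j$. By \eqref{tail} and lemma \ref{rough}, for $l>j$ the $C^1$ norm of $\Pi_lw_j$ is at most $\mathrm{const}\cdot l^{1+n/2-N}$. Take $N>2+n/2$. Then the series $w_j-u_j=\sum_{l>j}\Pi_lw_j$ converges in $C^1$, and its $C^1$ norm tends to $0$ as $j\to\infty$. The lemma follows.
\end{proof}

\begin{cor}\label{two}
Let $\psi\in\cP$ and $m\in M$.
\begin{itemize}
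\item[(a)] We have $|\nabla\psi(m)|^2\le C_2\,\Gamma(\psi,\psi)(m)$, with $C_2>0$ independent of $\psi$ and $m$.
\item[(b)] Suppose $\Gamma(\psi,\psi)(m)=1$. If $w\in T_mM$ is a unit vector and $\gamma_w$ is defined on $[0,2\pi]$, then $d\psi(w)\le1$.
\end{itemize}
\end{cor}

\begin{proof}
(a) Let $t>0$ satisfy $t^2\,\Gamma(\psi,\psi)(m)<1$. Apply lemma \ref{key} to $t\psi$. By lemma \ref{rough} we obtain $t\,|d\psi(m)|\le C_0$. If $\Gamma(\psi,\psi)(m)\le0$, every $t$ is allowed, so $d\psi(m)=0$ and both sides in (a) vanish. Otherwise, letting $t$ increase to its supremum gives $|d\psi(m)|^2\le C_0^2\,\Gamma(\psi,\psi)(m)$. Finally, $|\nabla\psi|$ and $|d\psi|$ are uniformly comparable, since $M$ is closed.

(b) Apply lemma \ref{key} to $t\psi$ with $0<t<1$. The function $u_j\circ\gamma_w$ is a trigonometric polynomial of degree $\le j$, and it is bounded by $\|u_j\|_\infty$ on $[0,2\pi]$. Fact \ref{bern} gives $du_j(w)\le j\|u_j\|_\infty$. Letting $j\to\infty$ yields $t\,d\psi(w)\le1$. Now let $t\to1$.
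\end{proof}

\begin{lem}\label{complete}
There are $\psi\in\cP$ and $m\in M$ such that $v=\nabla\psi(m)$ is a unit vector and $\gamma_v$ is defined on $\R$.
\end{lem}

\begin{proof}
For $x\in M$ consider the linear subspace $\cE_x=\{\nabla\psi(x):\psi\in\cP\}$ of $T_xM$. By corollary \ref{two}(a),
\begin{equation}\label{unif}
|v|^2\le C_2\,g(v,v)\qquad\text{for all }x\in M,\ v\in\cE_x .
\end{equation}
Let $d\ge1$ be the largest dimension of the spaces $\cE_x$, attained at $m$. Choose $\psi_1,\dots,\psi_d\in\cP$ whose gradients form a basis of $\cE_m$, and let $U$ be the open set where these gradients are independent. By maximality of $d$, they span $\cE_x$ at every $x\in U$. Since $\Gamma(\psi_a,\psi_b)\in\cP$, there are smooth functions $G^e_{ab}$ on $U$ with
$$D_{\nabla\psi_a}\nabla\psi_b+D_{\nabla\psi_b}\nabla\psi_a=\nabla\Gamma(\psi_a,\psi_b)=\sum_eG^e_{ab}\nabla\psi_e .$$
Consider the following system on $U\times\R^d$:
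$$\dot x=\sum_ap_a\nabla\psi_a(x),\qquad \dot p_e=-\tfrac12\sum_{a,b}G^e_{ab}(x)\,p_ap_b .$$
Its solutions satisfy
$$D_{\dot x}\dot x=\sum_e\dot p_e\nabla\psi_e+\sum_{a,b}p_ap_bD_{\nabla\psi_a}\nabla\psi_b=0,$$
so the curves $x(t)$ are geodesics.

By \eqref{unif}, $\cE_m$ contains a unit vector $v$. Let $\gamma=\gamma_v$, with maximal interval $I$. We have just shown that
$$\dot\gamma\wedge\nabla\psi_1\wedge\dots\wedge\nabla\psi_d=0$$
for small $t$. By corollary \ref{alg}(c), this identity holds on all of $I$. By the same corollary, $\nabla\psi_1\wedge\dots\wedge\nabla\psi_d$ vanishes along $\gamma$ only on a discrete subset of $I$. Off this subset $\dot\gamma(t)\in\cE_{\gamma(t)}$, so $|\dot\gamma|^2\le C_2$ by \eqref{unif}. By continuity this bound holds on $I$, and fact \ref{flow}(b) gives $I=\R$.
\end{proof}

\begin{proof}[Proof of proposition \ref{sign}]
Take $\psi$, $m$ and $v$ from lemma \ref{complete}. By corollary \ref{two}(b), $g(v,w)=d\psi(w)\le1$ for every unit $w\in T_mM$ such that $\gamma_w$ is defined on $[0,2\pi]$. By lemma \ref{tilt}, $g$ is Riemannian. This contradicts the assumption that $g$ is indefinite.
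\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
By remark \ref{scale} and proposition \ref{sign}, we may assume that $c=1$ and that $g$ is Riemannian, hence complete. This is Gallot's case, and we recall the holonomy argument.

Let $T$ be the parallel tensor of a non-constant solution $\alpha$. The polynomial $v\mapsto T(v,\dots,v)$ is not constant on the unit sphere of a tangent space of $\hM$, since otherwise parallel transport would make $\alpha$ constant. So the restricted holonomy group of $\hg$ is not transitive on that sphere.

If this group is reducible, then $\hg$ is flat: by \cite[Proposition 3.1]{Ga}, the cone over a complete Riemannian manifold is either flat or locally irreducible. If it is irreducible, then $\hg$ is locally symmetric: by the Berger-Simons theorem \cite{Si}, an irreducible restricted holonomy group is transitive on the unit sphere unless the metric is locally symmetric. The norm of the curvature of $\hg$ is then constant. It is also homogeneous of degree $-2$ in $r$, so it vanishes.

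Thus $\hg$ is flat, which means that $g$ has constant curvature $1$.
\end{proof}

\section{Application I: equations of Tanno type.}\label{s5}

\begin{cor}\label{tanno}
Let $(M,g)$ be closed and $c\neq0$. Let $\alpha$ be a non-constant function for which the left-hand side of \eqref{GT} is locally of the form
$$\sum_{a=1}^s c_a\bigl(D\alpha(J_aY)\,g(J_aX,Z)+D\alpha(J_aZ)\,g(J_aX,Y)\bigr),$$
where the $c_a$ are real numbers and the $J_a$ are fields of skew-adjoint endomorphisms. Then $c\cdot g$ is Riemannian.
\end{cor}

\begin{proof}
The displayed expression vanishes for $X=Y=Z$. So $\alpha$ solves \eqref{S}, and theorem \ref{sym} applies.
\end{proof}

The case $s=0$ is the statement on the signature in \cite{MM}. Tanno's K\"ahler equation has this form with $s=1$ and $J_1$ the complex structure, and we recover the corresponding statement of \cite{FR}. The quaternionic equation has this form with $s=3$. The corollary needs no integrability of the $J_a$ and no algebraic relation between them.

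\section{Application II: holonomy groups of cones and of closed constant curvature manifolds.}\label{s6}
Let $V$ be a tangent space of the cone, let $Q(v)=\hg(v,v)$ be its quadratic form, and let $H\subset O(V)$ be the full holonomy group of $\hD$.

\begin{cor}\label{hol}
Let $(M,g)$ be closed, and suppose that $g$ is not a Riemannian metric of constant curvature $1$.
\begin{itemize}
\item[(a)] Every $H$-invariant polynomial on $V$ is a polynomial in $Q$.
\item[(b)] If $H$ acts completely reducibly on $V$, then the Zariski closure of $H$ has the following property: its identity component is transitive on each connected component of $\{Q=1\}$.
\end{itemize}
\end{cor}

\begin{proof}
(a) It suffices to consider a homogeneous invariant $P\ne0$ of degree $k\geq1$. It defines a parallel symmetric tensor, hence a solution of \eqref{Ek}. By theorem \ref{main}, this solution is a constant $a$. Then $P^2$ and $a^2Q^k$ define the same solution of $(E_{2k})$, so they are equal by proposition \ref{corr}. The form $Q$ has rank at least $3$ and is therefore irreducible. Hence $k$ is even and $P=\pm aQ^{k/2}$.

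(b) Let $G$ be the Zariski closure of $H$ in $O(V\otimes\C)$. It has a faithful completely reducible representation, so it is reductive. By (a), its ring of invariants is $\C[Q]$. Invariants of a reductive group separate closed orbits, so the complex quadric $\{Q=1\}$ contains at most one closed orbit.

We use a theorem of Luna \cite{Lu}: for an orthogonal representation of a complex reductive group, the union of the closed orbits contains a nonempty Zariski open set. This union is invariant under scalar multiplication, so it meets the irreducible quadric $\{Q=1\}$ in a dense set. The unique closed orbit is therefore the whole quadric.

Consequently $\mathrm{Lie}(G)\,v=v^\perp$ whenever $Q(v)=1$. Since $G$ is defined over $\R$, the same equality holds over $\R$ for real $v$. So the identity component of $G(\R)$ has only open orbits in the real quadric, and these orbits are its connected components.
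\end{proof}

Let $S^{p,q}=\{x\in\R^{p+1,q}:\langle x,x\rangle=1\}$, with $p+q\ge2$. A metric of signature $(p,q)$ and constant curvature $1$ on $M$ is the same as an $(O(p+1,q),S^{p,q})$-structure. Such a structure has a developing map $\mathrm{dev}:\widetilde M\to S^{p,q}$, which is equivariant under a morphism $\pi_1(M)\to O(p+1,q)$. The image of this morphism is the holonomy group of the structure.

\begin{cor}\label{GX}
Let $\Lambda$ be the holonomy group of a closed $(O(p+1,q),S^{p,q})$-manifold with $q\ne0$. Then every $\Lambda$-invariant polynomial on $\R^{p+1,q}$ is a polynomial in $\langle x,x\rangle$. If $\Lambda$ acts completely reducibly, then the identity component of its Zariski closure is transitive on each connected component of $S^{p,q}$.
\end{cor}

\begin{proof}
The map $(r,m)\mapsto r\,\mathrm{dev}(m)$ is an equivariant local isometry from the cone over $\widetilde M$ to $\R^{p+1,q}$. It identifies $H$ with $\Lambda$, so corollary \ref{hol} applies.
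\end{proof}

In degree two, the first assertion says that $\Lambda$ preserves no nondegenerate splitting of $\R^{p+1,q}$ and, more generally, no other quadratic form; this was proved in \cite[Section 6]{MM}. For complete manifolds the first assertion is elementary, since an invariant polynomial is then bounded on a component of $S^{p,q}$. The second assertion is a counterpart, for completely reducible holonomy, of a theorem of Goldman and Hirsch \cite{GH}: the Zariski closure of the holonomy of a closed affine manifold with parallel volume is transitive on affine space.

\end{document}
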